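# The Ax–Katz theorem over an arbitrary finite ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the largest power of $p$ that divides the number of solutions of every polynomial system of given degrees in $n$ variables over a finite ring of $p$-power order. For every such ring, commutative or not, we determine its exponent up to an additive constant independent of $n$. For commutative local rings other than fields, the optimal growth rate is the same for all degrees at least $2$, and the Marshall–Ramage–Katz bound for principal rings holds without principality. For Gorenstein local rings of odd order we obtain the exact answer.

## 1. Introduction

Let $R$ be a finite associative ring of $p$-power order, not necessarily commutative or unital. Every finite ring is a product of such rings. A polynomial over $R$ is a sum of products of variables and elements of $R$. Let $Z\subseteq R^n$ be the set of common zeros of $f_1,\dots,f_r$. Given $d_1,\dots,d_r\ge1$ with maximum $d$, put
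$$\mu_R(n)=\min\{\operatorname{ord}_p|Z| : \deg f_j\le d_j\text{ for all }j\}.$$
We write $\lg A=\log_p|A|$ and $\operatorname{ord}_q=\operatorname{ord}_p/\log_p q$. For a finite abelian $p$-group $A$, let $\widehat A=\operatorname{Hom}(A,\mathbb Q_p/\mathbb Z_p)$.

### Known results

- For $R=\mathbb F_q$, Ax [3] and N. Katz [14] proved $\operatorname{ord}_q|Z|\ge\lceil (n-\sum d_j)/d\rceil$. This is optimal when it is nonnegative.
- Marshall–Ramage [16] (for $r=1$) and D. Katz [13] solved the problem for commutative principal rings. For a local one with residue field $\mathbb F_q$ and length $\ell\ge2$, and for $n>r$, their bound is
$$\operatorname{ord}_q|Z|\ge\lceil (n-r+1)\ell/2\rceil-1.\tag{1}$$
- For arbitrary $R$, Aichinger–Moosbauer [2] proved that $p$ divides $|Z|$ if $n>\sum d_j$.
- Clark–Schauz [5] proved, under the hypothesis $pR=0$, that
$$\operatorname{ord}_p|Z|\ge \lg R\cdot\Big(n-\sum d_j\Big)\Big/d .\tag{2}$$
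- For general $R$, Clark–Schauz [6] and Clark–Triantafillou [7] proved that $\mu_R(n)\to\infty$. The stronger bound is that of [6]. If $(R,+)\cong(\mathbb Z/p^\alpha)^N$, its growth rate in $n$ is less than $2N/d$.

### New results

First let $R$ be a commutative unital local ring that is not a field, with maximal ideal $\mathfrak m$, residue field $\mathbb F_q$ and length $\ell$. Write $\ell(I)$ for the length of an ideal $I$, and put
$$h(\mathfrak a)=\tfrac12\max\{\ell(I)+\ell(I') : II'\subseteq\mathfrak a\},\qquad h_r=\min\{h(\mathfrak a):\dim_{\mathbb F_q}\operatorname{soc}(R/\mathfrak a)\le r\},$$
where $I,I',\mathfrak a$ are ideals.

The pair $(R,\mathfrak a)$ gives $h(\mathfrak a)\ge(\ell+\ell(\mathfrak a))/2$. Equality holds if $R/\mathfrak a$ is Gorenstein, that is, has one-dimensional socle, because then an ideal of $R/\mathfrak a$ and its annihilator have complementary lengths. Hence $\ell/2\le h_r\le\ell-1$, and $h_r=\ell/2$ if $R$ is Gorenstein. Also $h_1=\ell-g/2$, where $g$ is the largest length of a Gorenstein quotient of $R$.

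**Theorem A.** *Let $R$ be as above, and let $n>r$.*

*(a) Every system of $r$ polynomials, whatever their degrees, satisfies*
$$\operatorname{ord}_q|Z|\ge\lceil (n-r-1)h_r\rceil+\ell-1.$$
*In particular (1) holds for $R$, and $|\mathfrak m|$ divides $|Z|$.*

*(b) Let $d\ge2$. The bound is attained if $n=r+1$. It is also attained if $R$ is Gorenstein and at least one of $p$ and $n-r$ is odd.*

*(c) If all $d_j\ge2$, then for every $R$ the bound is attained up to an additive constant independent of $n$.*

For example, take one equation over $(\mathbb Z/p^\alpha)[\epsilon]/(\epsilon^2)$, with $p$ odd and $n,d\ge2$. The bound of [6] grows more slowly than $4n/d$. The true value is $\alpha n-1$.

Now let $R$ be arbitrary, and let $\psi=(\psi_1,\dots,\psi_r)\in\widehat R^{\,r}$. Call a decreasing chain $(J_t)_{0<t\le1}$ of two-sided ideals *$\psi$-admissible* if
$$\psi_j(J_{t_1}\cdots J_{t_k})=0\quad\text{whenever }k\le d_j\text{ and }t_1+\dots+t_k>1 .$$
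Put
$$\lambda=\min_\psi\ \max_{(J_t)\ \psi\text{-admissible}}\ \int_0^1\lg J_t\,dt .$$
This is a rational number, computed by finitely many linear programs.

**Theorem B.** *For every finite ring $R$ of $p$-power order and all $d_1,\dots,d_r$, there is a constant $C$ such that*
$$\lambda n-r\lg R\ \le\ \mu_R(n)\ \le\ \lambda n+C\qquad\text{for all }n.$$

For a field or a full matrix ring over a field, $\lambda=(\lg R)/d$. In the setting of Theorem A(c), $\lambda=h_r\log_pq$.

**Theorem C.** *Inequality (2) holds for every finite ring of $p$-power order. More generally, let $f_j:A\to B_j$ be maps of finite abelian $p$-groups. Suppose that $f_j$ is a sum of a constant and of maps $x\mapsto W(x,\dots,x)$, with $W$ multi-additive in at most $d_j$ arguments. Then*
$$\operatorname{ord}_p|Z|\ge\Big(\lg A-\sum d_j\lg B_j\Big)\Big/d .$$

By polarization, the hypothesis holds for all maps of functional degree at most $d_j$, in the sense of [2], when $d_j<p$.

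Theorems B, C and A(c) follow from an optimal estimate for exponential sums on arbitrary finite abelian $p$-groups, Theorem D in §3. We do not determine the bounded term in Theorem B in general, and we do not treat arbitrary maps of functional degree at least $p$.

Throughout, $e$ is a fixed isomorphism from $\mathbb Q_p/\mathbb Z_p$ onto the group of $p$-power roots of unity in $\overline{\mathbb Q}_p$.

## 2. Commutative rings

The first lemma is in the spirit of the Chermak–Delgado measuring argument [4].

**Lemma 1.** *Let $(S,\mathfrak n)$ be a finite commutative local ring that is not a field. Among the pairs of ideals with product zero, there is a pair $(J,P)$ of maximal total length such that*
$$\mathfrak nP\subseteq J\subseteq P\subseteq\mathfrak n,\qquad J=\operatorname{ann}P,\qquad P=\operatorname{ann}J .$$

*Proof.* Replacing $(I,I')$ by $(I\cap I',I+I')$ preserves the total length and keeps the product zero. So there are maximizing pairs with $J\subseteq P$. Choose one with $P/J$ as small as possible.

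Suppose some $a\in\mathfrak n$ does not kill $P/J$. Replacing $a$ by a power, we may assume that $a^2$ does kill it. Put $J'=J+aP$ and $P'=\{x\in P:ax\in J\}$. Then $J'\subseteq P'$, $J'P'=0$, and $J'/J\cong P/P'\ne0$. This contradicts our choice. So $\mathfrak nP\subseteq J$.

Maximality of the total length gives the two annihilator equalities. If $P=S$, then $\mathfrak n\subseteq J=0$, which is excluded. ∎

### Proof of Theorem A(a)

Give $\widehat R$ the module structure $(ay)(x)=y(ax)$. By orthogonality,
$$|Z|=q^{-r\ell}\sum_{y\in\widehat R^{\,r}}\ \sum_{x\in R^n}e\Big(\sum_j y_j(f_j(x))\Big).$$
Group the terms according to $\mathfrak a=\operatorname{ann}(y)$. By duality the $y_j$ generate $\widehat{R/\mathfrak a}$, so the socle of $R/\mathfrak a$ has dimension at most $r$.

The terms with $\mathfrak a\supseteq\mathfrak m$ contribute
$$q^{(n-r)(\ell-1)}|\overline Z|,\tag{3}$$
where $\overline Z\subseteq\mathbb F_q^n$ is the zero set of the reduced system. This satisfies the required bound, since $h_r\le\ell-1$. It remains to prove the following.

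**Claim.** *The contribution of an ideal $\mathfrak a\subsetneq\mathfrak m$ has $\operatorname{ord}_q$ at least $\lceil(n-r-1)h(\mathfrak a)\rceil+\ell-1$.*

Let $S=R/\mathfrak a$ have length $s$ and maximal ideal $\mathfrak n$. Take $J\subseteq P$ from Lemma 1, of lengths $a\le b$. Then $h(\mathfrak a)=\ell-s+(a+b)/2$. Let $Y$ be the set of $r$-tuples generating $\widehat S$, and put
$$\Phi(x,y)=\sum_j f_j(x)\,y_j\in\widehat S .$$
The contribution of $\mathfrak a$ is $q^{n(\ell-s)-r\ell}\,\Sigma$, where $\Sigma=\sum_{S^n\times Y}e(\Phi(x,y)(1))$. So the Claim is equivalent to
$$\operatorname{ord}_q\Sigma\ge\lceil(n-r-1)(a+b)/2\rceil+(r+1)s-1.\tag{4}$$

*Step 1: cosets and orbits.* For an ideal $I$, let $I^\perp\subseteq\widehat S$ be the submodule killed by $I$. Put
$$L=P^n\times(J^\perp)^r,\qquad L_0=J^n\times(P^\perp)^r .$$
Then $V=L/L_0$ is an $\mathbb F_q$-space of dimension $(n+r)(b-a)$.

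Since $J$ contains the socle, $J^\perp\subseteq\mathfrak n\widehat S$. By Nakayama's lemma, $S^n\times Y$ is a union of cosets of $L$. The group $S^\times$ permutes these cosets by scaling $y$. As $\operatorname{ann}y=0$, each stabilizer is $1+\operatorname{ann}J=1+P$. The orbit of $(x,y)+L$ therefore contributes to $\Sigma$ the amount
$$\Omega=q^{-b}\sum_{u\in S^\times}\sum_{z\in L}e\big(g(z)(u)\big),\qquad g(z)=\Phi((x,y)+z).$$
We prove that each $\Omega$ satisfies the bound (4).

*Step 2: reduction to a quadric.* We have $P^2\subseteq J$, so $P^3=0$ and $P^2J^\perp=0$. Taylor expansion gives $g=c+\Lambda+Q$, with $c$ constant, $\Lambda$ an $S$-linear map, and $Q$ quadratic. For $z=(\xi,\eta)$, the map $Q$ is an $S$-combination of the terms $\xi_i\xi_{i'}y_j$ and $\xi_i\eta_j$. So $Q$ factors through $V$ and takes values in $\mathfrak n^\perp\cong\mathbb F_q$.

If $\Lambda(L_0)\ne0$, then by $S$-linearity $z\mapsto\Lambda(z)(u)$ is nonzero on $L_0$ for every unit $u$. In that case $\Omega=0$.

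Otherwise $\Lambda$ factors through $V$, and hence takes values in $\mathfrak n^\perp$. Summing over cosets $u+\mathfrak n$ then shows that $\Omega=0$ unless $c\in\mathfrak n^\perp$. In the remaining case $g$ is an $\mathbb F_q$-valued polynomial of degree at most $2$ on $V$, and
$$\Omega=q^{-b}\,|L_0|\,q^{s-1}\big(q\,|\{z\in V:g(z)=0\}|-|V|\big).$$

*Step 3: a translation symmetry.* For $t\in P$ we have $(0,ty)\in L$, and
$$g(\xi,\eta+ty)-g(\xi,\eta)=t\,g(\xi,0)=0.$$
These vectors form a subspace of $V$ isomorphic to $P/\operatorname{ann}P$, of dimension $b-a$. So $g$ depends on only $D=(n+r-1)(b-a)$ coordinates.

By Ax's theorem, the last factor of $\Omega$ is divisible by $q^{\,b-a+\lceil D/2\rceil}$. Thus
$$\operatorname{ord}_q\Omega\ge -b+na+r(s-b)+(s-1)+(b-a)+\lceil D/2\rceil .$$
This equals the right side of (4). ∎

### Proof of Theorem A(b)

Taking all but one of the $f_j$ to be coordinate functions reduces us to $r=1$. For $n=2$, the equation $x_1x_2=1$ has $(q-1)q^{\ell-1}$ solutions, as required.

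Let $n\ge3$, and let $R$ be Gorenstein, so that $\widehat R=R\psi$ for some $\psi$. Put $Q=x_1x_2+x_3x_4+\cdots$, with last term $x_n^2$ if $n$ is odd, in which case $p$ is odd. For a unit $u$, put $G(u)=\sum_xe(\psi(uQ(x)))$.

Each term $x_ix_{i+1}$ contributes a factor $q^\ell$ to $G(u)$. For the square, apply Lemma 1 to $R$ and sum over cosets of $J$:
$$\sum_{z\in R}e(\psi(uz^2))=|J|\sum_{z\in P/J}e(\psi(uz^2)).$$
Here $z\mapsto z^2\in\operatorname{soc}R$ is a nondegenerate quadratic form on $P/J$. Its dimension is $b-a$, where $a+b=\ell$. The classical evaluation of quadratic Gauss sums now gives
$$\operatorname{ord}_qG(1)=n\ell/2,\qquad G(u)=\begin{cases}G(1)&n\ell\text{ even},\\ \chi_2(u)G(1)&n\ell\text{ odd},\end{cases}$$
where $\chi_2$ is the quadratic character of the residue field.

Suppose $n\ell$ is even. The ideal $\mathfrak a=0$ contributes $(q-1)q^{-1}G(1)$ to $|Z(Q)|$, which has order $n\ell/2-1$. All other contributions have larger order. For $0\ne\mathfrak a\subsetneq\mathfrak m$ this follows from the Claim and $h(\mathfrak a)>\ell/2$. For (3) it holds because $q$ divides $|\overline Z|$, by Ax's theorem. So $Q$ attains the bound.

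Suppose $n\ell$ is odd. Choose $0\ne c\in\operatorname{soc}R$. Non-units kill $c$, so
$$|Z(Q+c)|-|Z(Q)|=q^{-1}G(1)\sum_{t\in\mathbb F_q^\times}\chi_2(t)e(\psi(tc)).$$
This has order $(n\ell-1)/2$. So $Q$ or $Q+c$ attains the bound. ∎

## 3. Exponential sums on finite abelian $p$-groups

A *weight* on a finite abelian $p$-group $A$ is a function $w:A\to\mathbb R\cup\{\infty\}$ that is infinite exactly at $0$ and satisfies $w(x+y)\ge\min(w(x),w(y))$. It defines subgroups $A_{\ge t}$ and $A_{>t}$. Put
$$\operatorname{gr}_t=A_{\ge t}/A_{>t},\qquad \operatorname{vol}w=\sum_t t\lg\operatorname{gr}_t .$$

Let $\mathcal T$ be a finite set of multi-additive maps $T:A^k\to\mathbb Q_p/\mathbb Z_p$, where $k\ge1$ may depend on $T$. Call $w$ *admissible* if its finite values lie in $[0,1]$ and, for all $T\in\mathcal T$,
$$T(x_1,\dots,x_k)\ne0\ \Longrightarrow\ w(x_1)+\dots+w(x_k)\le1 .$$
The admissible weights whose filtration is refined by a given composition series form a rational polytope. Its coordinates are the values $c_i$ of $w$ on the successive steps, and $\operatorname{vol}w=\sum c_i$. Hence
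$$\tau=\tau(\mathcal T)=\max\{\operatorname{vol}w: w\text{ admissible}\}$$
exists and is rational. Related optimizations occur in the bound of Adolphson–Sperber [1] and in Derksen's $G$-stable rank [9].

A *phase* in $n$ variables is a function $F:A^n\to\mathbb Q_p/\mathbb Z_p$ that is a finite sum of terms $T(y_1,\dots,y_k)$. Here $T\in\mathcal T$, and each $y_i$ is either a constant or has the form $x_j+a$ with $a\in A$. Put $S(F)=\sum_{x\in A^n}e(F(x))$.

**Theorem D.** *Every phase in $n$ variables satisfies $\operatorname{ord}_pS(F)\ge\tau n$. There is a constant $C$ such that, for every $n$, some phase in $n$ variables satisfies $\operatorname{ord}_pS(F)\le\tau n+C$.*

We prove this in §§4–6, where we may assume $A\ne0$. First we deduce the remaining theorems.

*Proof of Theorem B.* Let $A=(R,+)$. Let $\mathcal T_\psi$ consist of the maps $\psi_j(c_0x_1c_1\cdots x_kc_k)$ with $1\le k\le d_j$, where each $c_i$ lies in $R$ or is omitted. Up to additive constants, the phases are exactly the functions $F=\sum\psi_j\circ f_j$ with $\deg f_j\le d_j$.

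An admissible weight gives a $\psi$-admissible chain, with $J_t$ the ideal generated by $A_{\ge t}$. Conversely, a $\psi$-admissible chain gives the admissible weight $w(x)=\sup(\{0\}\cup\{t:x\in J_t\})$ for $x\ne0$; factors of weight $0$ are absorbed into the ideals. Since $\operatorname{vol}w=\int_0^1\lg A_{\ge t}\,dt$, we obtain $\lambda=\min_\psi\tau(\mathcal T_\psi)$.

The two inequalities now follow from Theorem D and the identities
$$|Z|=|R|^{-r}\sum_\psi S\Big(\sum_j\psi_j\circ f_j\Big),\qquad S\Big(\sum_j\psi_j\circ f_j\Big)=\sum_{c\in R^r}e\Big(\sum_j\psi_j(c_j)\Big)\,|Z(f-c)| .\quad∎$$

*Proof of Theorem A(c).* Choose $\mathfrak a$ attaining $h_r$, and choose $\psi$ generating $\widehat{R/\mathfrak a}$. As all $d_j\ge2$, a $\psi$-admissible chain has $J_tJ_{t'}\subseteq\mathfrak a$ whenever $t+t'>1$. So $\ell(J_t)+\ell(J_{1-t})\le2h_r$ for all but finitely many $t$. Thus $\lambda\le h_r\log_pq$, and Theorem B applies. ∎

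*Proof of Theorem C.* On $A\times\prod\widehat B_j$, give $A$ weight $1/d$ and $\widehat B_j$ weight $1-d_j/d$. Give a general element the least weight of its nonzero components. This weight is admissible for the maps $\psi_j(W(x_1,\dots,x_k))$ with $0\le k\le d_j$, which are additive in $\psi_j$ and in each $x_i$. Theorem D with one variable gives
$$\operatorname{ord}_p\Big(|Z|\prod|B_j|\Big)\ge\frac{\lg A}d+\sum_j\Big(1-\frac{d_j}d\Big)\lg B_j .$$
This is the assertion. For (2), take $A=R^n$ and $B_j=R$. ∎

## 4. The lower bound in Theorem D

### Optimal weights

Call an admissible weight *optimal* if its volume is $\tau$. If $w$ is admissible and $t_1,\dots,t_k\in[0,1]$ have sum $1$, then each $k$-additive $T\in\mathcal T$ induces a map $\overline T$ on $\prod\operatorname{gr}_{t_i}$.

A *perturbation* of $w$ is a family of weights $\delta_t$ on the groups $\operatorname{gr}_t$, with $\delta_0\ge0$ and $\delta_1\le0$ on nonzero elements, such that for all these maps $\overline T$,
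$$\overline T(x_1,\dots,x_k)\ne0\ \Longrightarrow\ \sum_i\delta_{t_i}(x_i)\le0 .\tag{5}$$
For small $\varepsilon>0$, the function $w_\varepsilon(x)=w(x)+\varepsilon\,\delta_{w(x)}(\bar x)$ is then an admissible weight, where $\bar x$ is the class of $x$ in $\operatorname{gr}_{w(x)}$. Its volume is $\operatorname{vol}w+\varepsilon\sum\operatorname{vol}\delta_t$. Hence
$$\sum_t\operatorname{vol}\delta_t\le0\quad\text{for every perturbation of an optimal weight.}\tag{6}$$

Put $P=A_{>0}$ and $M=A_{\ge1}$. By admissibility,
$$T\text{ vanishes if one argument lies in }M\text{ and another lies in }P.\tag{7}$$

**Lemma 2.** *There is an optimal weight with rational values and $pP\subseteq M$.*

*Proof.* Among optimal weights, choose $w$ maximizing $\mathcal E(w)=\sum t^2\lg\operatorname{gr}_t$. By strict convexity, $w$ is a vertex of one of the polytopes of §3, so it is rational.

Let $B=P/M$, and suppose $pB\ne0$. Choose a power $N\ge p$ of $p$ with $NB\ne0=pNB$. Then $NB\subseteq B[N]$, where $B[N]$ is the kernel of $N$. Define a weight $u$ on $B$ to be $1$ on $NB\setminus0$, to be $0$ on $B[N]\setminus NB$, and to be $-1$ outside $B[N]$. For $0<t<1$, let $\delta_t(\bar x)$ be the largest value of $u$ on a lift of $\bar x$. Put $\delta_0=\delta_1=0$ on nonzero elements.

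We check (5). Suppose $\sum\delta_{t_i}(\bar x_i)>0$, and choose lifts $x_i$ attaining the maxima. Some $x_i$ has $0<t_i<1$ and $x_i\in Ny+M$ with $y\in P$. Since $\sum t_j=1$, there are other indices $j$ with $0<t_j<1$. Not all of them can have $u(x_j)=-1$, so $Nx_j\in M$ for one of them. By (7),
$$T(\dots,x_i,\dots,x_j,\dots)=T(\dots,y,\dots,Nx_j,\dots)=0 .$$
So $(\delta_t)$ is a perturbation.

For $0\le s<1$, put $B_s=A_{>s}/M$. Then
$$\sum_{t>s}\operatorname{vol}\delta_t=\operatorname{vol}(u|_{B_s})=\lg(NB\cap B_s)-\lg(NB_s)\ge0,$$
with equality at $s=0$. So $w_\varepsilon$ is optimal. Integrating over $s$ gives $\sum t\operatorname{vol}\delta_t\ge0$. Therefore
$$\mathcal E(w_\varepsilon)=\mathcal E(w)+2\varepsilon\sum_t t\operatorname{vol}\delta_t+2\varepsilon^2\lg(NB)>\mathcal E(w),$$
a contradiction. ∎

Fix such a weight $w$ from now on.

### A ring of functions

Choose coordinates $z_1,\dots,z_m$ on the $\mathbb F_p$-space $P/M$, and numbers $w_i\in(0,1)$, so that for $0<t\le1$ the subspace $A_{\ge t}/M$ is cut out by the $z_i$ with $w_i<t$. Then $\tau=\lg M+\sum w_i$.

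Let $K/\mathbb Q_p$ be a finite totally ramified extension containing the $|A|$-th roots of unity and, for each $t\in\{w_i\}$, an element $\pi_t$ with $\operatorname{ord}_p\pi_t=t/(p-1)$. Let $\mathcal O$ be its ring of integers and $\varpi$ a uniformizer. Put $X_i=\pi_{w_i}[z_i]$, where $[\,\cdot\,]$ is the Teichmüller lift. These functions on $P$ are modelled on the coordinates of Oort–Tate group schemes [17]. They satisfy $X_i^p=\pi_{w_i}^{p-1}X_i$.

Stickelberger's theorem, as used in [3], says that for $z\in\mathbb F_p$ we have $e(z/p)=\sum_{s=0}^{p-1}c_s[z]^s$, with $c_0=1$ and $\operatorname{ord}_pc_s=s/(p-1)$. So for $b\in\mathbb F_p$,
$$e\Big(\frac bp\,z_{i_1}\otimes\dots\otimes z_{i_j}\Big)=1+\sum_{s=1}^{p-1}\frac{c_s[b]^s}{(\pi_{w_{i_1}}\cdots\pi_{w_{i_j}})^s}\,(X_{i_1}\otimes\dots\otimes X_{i_j})^s .\tag{8}$$
If $b\ne0$, the $s$-th coefficient has order $s(1-w_{i_1}-\dots-w_{i_j})/(p-1)$.

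From now on we write characters multiplicatively, via $e$. Let $H_P$ be the $\mathcal O$-algebra of functions on $P$ generated by the $X_i$ and the characters of $P$.

By (8), the characters of $P/M$ lie in $1+\varpi\mathcal O[X_1,\dots,X_m]$. Hence $H_P$ has the basis $\chi X^\alpha$, where $0\le\alpha_i<p$ and $\chi$ runs through chosen extensions of the characters of $M$. We extend the trivial character trivially. It also follows that
$$H_P/\varpi=\mathbb F_p[\widehat M][X_1,\dots,X_m]/(X_1^p,\dots,X_m^p).$$

Interpolation gives $[z+a]=\sum_{s<p}b_s[z]^s$, with $b_s\in\mathbb Z_p$ and $p\mid b_s$ for $s\ge2$. Since $p\,\pi_{w_i}^{1-s}\in\mathcal O$, the ring $H_P$ is stable under translation by $P$. Define
$$H=\{h:A\to K\ :\ h(a+\cdot)|_P\in H_P\text{ for all }a\in A\}.$$
This is a translation-stable ring of $\mathcal O$-valued functions, and a lattice in $K^A$. It is a product of copies of $H_P$, one for each coset of $P$.

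**Lemma 3.** *(i) Each $k$-additive $T\in\mathcal T$ satisfies $e(T)\in H^{\otimes k}$.*

*(ii) Put $\gamma=|M|\prod\pi_{w_i}^{p-1}$, which has order $\tau$. Then $\sigma(h)=\gamma^{-1}\sum_{x\in A}h(x)$ maps $H$ into $\mathcal O$. Among the basis elements of $H_P$, extended by zero to $A$, exactly one has $\sigma\not\equiv0\pmod\varpi$, namely $\prod X_i^{p-1}$.*

*Proof.* (i) Expand $T(a_1+x_1,\dots,a_k+x_k)$ with $x_i\in P$. Terms involving at most one $x_i$ give constants and characters. By (7), each other term is a multilinear form on $P/M$. By admissibility, its monomials have total weight at most $1$. So (8) applies.

(ii) The sum of $\chi X^\alpha$ over $P$ vanishes unless $\chi=1$. In that case it equals $|M|\prod_i\sum_{z\in\mathbb F_p}(\pi_{w_i}[z])^{\alpha_i}$. The $i$-th factor is $p$ if $\alpha_i=0$, is $(p-1)\pi_{w_i}^{p-1}$ if $\alpha_i=p-1$, and is $0$ otherwise. As $w_i<1$, the assertions follow. ∎

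By (i), every phase satisfies $e(F)\in H^{\otimes n}$. By (ii), $S(F)\in\gamma^n\mathcal O$. This proves the lower bound in Theorem D.

## 5. A lemma from invariant theory

Let $U$ be a finite-dimensional vector space, and suppose we are given some mixed tensors, that is, elements of spaces $U^{\otimes a}\otimes U^{*\otimes b}$. A *network* is a tensor obtained by taking a tensor product of copies of the given tensors and of the identity, permuting factors, and contracting some pairs of factors. It is *closed* if all factors are contracted.

**Lemma 4.** *Let $U$ be an $\mathbb F_p$-space of finite dimension $N\ge2$, with finitely many mixed tensors, one of which is a covector $\sigma$. Then at least one of the following holds.*

*(i) There is a $\mathbb Z$-grading of $U$ for which all the tensors have components only in degrees $\ge0$, and $\sigma$ only in degrees $>0$.*

*(ii) For some $j,n_0\ge1$, some nonzero idempotent endomorphism of $U^{\otimes j}\otimes\overline{\mathbb F}_p$ is a linear combination of networks, each containing exactly $n_0$ copies of $\sigma$.*

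*Proof.* Extend scalars to $\overline{\mathbb F}_p$, and let $G=GL(U)$. The tensors form an $\mathbb F_p$-point $x$ of a direct sum $W$ of mixed tensor spaces. Let $W_0\subset W$ be the subspace where the $\sigma$-coordinate vanishes.

Suppose the closure of $Gx$ meets $W_0$. By the Hilbert–Mumford criterion over perfect fields [15, Cor. 4.3], some one-parameter subgroup defined over $\mathbb F_p$ moves $x$ to a limit in $W_0$. Its grading gives (i).

Otherwise, since $G$ is geometrically reductive [10], some invariant polynomial $f$ vanishes on $W_0$ but not at $x$. We may take $f$ multihomogeneous. Its degree $n_0$ in $\sigma$ is positive.

Let $\mathcal P$ be the space of polynomials of this multidegree. Let $\mathcal M$ be the corresponding space of multilinear forms, which is a mixed tensor space. Let $\mathcal N$ be the kernel of the surjection $\mathcal M\to\mathcal P$. The invariant $f$ need not lift to an invariant of $\mathcal M$. We repair this with Haboush's device, the Steinberg module.

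Let $\nu=(p^s-1)(N-1,\dots,1,0)$. The simple module $\mathrm{St}$ of highest weight $\nu$ is both a Weyl module and an induced module [12, II.3.18]. Take $s$ so large that $\nu+\beta$ is dominant for every weight $\beta$ of $\mathcal N$. By the tensor identity and Kempf's vanishing theorem [12, II.4.5], $\mathcal N\otimes\mathrm{St}$ is filtered by induced modules. Since $\operatorname{Ext}^1_G$ from a Weyl module to an induced module vanishes [12, II.4.13],
$$H^1(G,\mathcal N\otimes\operatorname{End}\mathrm{St})=\operatorname{Ext}_G^1(\mathrm{St},\mathcal N\otimes\mathrm{St})=0 .$$
So $f\otimes\mathrm{id}$ lifts to an invariant of $\mathcal M\otimes\operatorname{End}\mathrm{St}$.

Next we recall why $\mathrm{St}$ is a direct summand of $U^{\otimes j}$ for $j=\sum\nu_i$, using James's row-reversal argument [11, §10]. Index the tensor factors by the boxes $(i,c)$ with $1\le c\le\nu_i$. Call a set of boxes with fixed $c$ a left column, and a set with fixed $\nu_i-c$ a right column.

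Let $v$ be the tensor product, over left columns of height $h$, of the antisymmetrizations of $e_1\otimes\dots\otimes e_h$, where $(e_i)$ is a basis of $U$. Define $v^*\in U^{*\otimes j}$ in the same way, using right columns and the dual basis. Then $v$ is a highest weight vector of weight $\nu$, and $v^*$ is a lowest weight vector of weight $-\nu$. By the universal property of Weyl modules [12, II.2.13], they generate copies of $\mathrm{St}$ and $\mathrm{St}^*$.

The pairing $\langle v,v^*\rangle$ is a signed count of the fillings of the boxes in which every left or right column of height $h$ contains $1,\dots,h$. Suppose such a filling has a $1$ in a box $(i,c)$ with $i>1$, and take $c$ maximal. The box $(1,c')$ with $c'=c+\nu_1-\nu_i>c$ lies in the same right column, so it does not contain $1$. Then the left column $c'$ has its $1$ below the first row, contradicting maximality. So the first row consists of all the $1$'s, and by induction the filling is unique.

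Thus $\langle v,v^*\rangle=\pm1$. The two simple modules pair perfectly, so $\mathrm{St}$ is a direct summand.

Our lift is now an invariant of the mixed tensor space $\mathcal M\otimes\operatorname{End}(U^{\otimes j})$. In every characteristic, the invariants of a mixed tensor space are spanned by the complete pairings of its $U$-factors with its $U^*$-factors [8]. Evaluating at $x$ therefore expresses $f(x)$ times the projection onto $\mathrm{St}$ as a combination of networks with $n_0$ copies of $\sigma$. This gives (ii). ∎

## 6. The upper bound in Theorem D

Apply Lemma 4 to $U=H/\varpi H$, with the reductions of the following tensors: the multiplication, the unit, all translations, the $e(T)$ for $T\in\mathcal T$, and $\sigma$.

**Lemma 5.** *Alternative (i) of Lemma 4 does not hold.*

*Proof.* Suppose it does. Let $u(h)$ be the lowest degree occurring in $h\in U$. Then $u$ is a translation-invariant weight on $U$, and
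$$u(1)\ge0,\qquad u(hh')\ge u(h)+u(h'),\qquad u(h)\ge0\Rightarrow\sigma(h)=0 .\tag{9}$$
Moreover each $e(T)-1$ has *weight $\ge0$*, meaning that it is a sum of tensors $h_1\otimes\dots\otimes h_k$ with $\sum u(h_i)\ge0$. We construct a perturbation of $w$, and then use (6) to contradict (9).

*Step 1: subquotients of $U$.* Restriction of functions to $A_{\ge t}$ gives a quotient ring $U_{\ge t}$ of $U$. We have $U_{\ge0}=U$. For $t>0$, the ring $U_{\ge t}$ is the quotient of $H_P/\varpi$ by the $X_i$ with $w_i<t$. Put $E=A/P$. Then $U_{\ge t}$ contains the subring
$$U_t=\begin{cases}\mathbb F_p^{E}&t=0,\\ \mathbb F_p[X_i:w_i=t]/(X_i^p)&0<t<1,\\ \mathbb F_p[\widehat M]&t=1.\end{cases}$$
Let $I_t\subset U_t$ be the kernel of evaluation at $0$.

Give $U_{\ge t}$ the quotient weight, which is the maximum of $u$ over preimages, and restrict it to $U_t$. We still call it $u$. It satisfies the first two conditions of (9).

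Let $t_1+\dots+t_k=1$, and let $\Xi$ be the image of $e(T)-1$ in $\bigotimes U_{\ge t_i}$. It is the reduction of $e(\overline T)-1$. It lies in $\bigotimes I_{t_i}$: this follows from (8) if all $t_i<1$, and is immediate if one $t_i$ equals $1$. As one sees with adapted bases, subspace and quotient weights commute with tensor products. So $\Xi$ has weight $\ge0$ in $\bigotimes I_{t_i}$.

*Step 2: the perturbation.* For $t<1$, $h\in I_t$ and $x\in\operatorname{gr}_t$, define $\langle h,x\rangle$ as follows. If $t=0$, it is $h(x)$. If $t>0$, it is the linear part of $h$ evaluated at $X_i=z_i(x)$. Put
$$\delta_t(x)=\min\{-u(h):h\in I_t,\ \langle h,x\rangle\ne0\}.$$
For $0<t<1$, this is the weight dual to the quotient weight on $I_t/I_t^2$.

For $t=0$, the identity $h^p=h$ forces $u(h)\le0$ for nonzero $h\in U_0$. So $\delta_0\ge0$, and $\delta_0(x)=\min\{-u(h):h\in U_0,\ h(x)\ne h(0)\}$. Translation invariance shows that $\delta_0$ is a weight.

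For $t=1$, put $\theta(\chi)=\max(0,u(\chi-1))$. This is a weight on $\widehat M$, because
$$\chi\chi'-1=(\chi-1)+(\chi'-1)+(\chi-1)(\chi'-1).$$
Let $\delta_1(x)=\min\{-\theta(\chi):\chi(x)\ne1\}$ be the dual weight on $M$. It is nonpositive on nonzero elements, and $\operatorname{vol}\delta_1=-\operatorname{vol}\theta$.

To check (5), suppose $\overline T(x_1,\dots,x_k)\ne0$.

- Suppose all $t_i<1$. By (8), the pairing of $\Xi$ with $(x_1,\dots,x_k)$ is a nonzero constant times $\overline T(x_1,\dots,x_k)\in p^{-1}\mathbb Z/\mathbb Z\cong\mathbb F_p$. So it is nonzero. Since $\Xi$ has weight $\ge0$, we get $\sum\delta_{t_i}(x_i)\le0$.
- Suppose, say, $t_1=1$, so that the other $t_i$ are $0$. Pairing $\Xi$ with $x_2,\dots,x_k$ gives $\chi-1$, where $\chi=e(\overline T(\cdot,x_2,\dots,x_k))$. Hence $\theta(\chi)\ge\sum_{i\ge2}\delta_0(x_i)$. Also $\chi(x_1)\ne1$, so $\delta_1(x_1)\le-\theta(\chi)$.

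Thus $(\delta_t)$ is a perturbation.

*Step 3: elements of large weight.* We construct $\Phi_t\in U_t$ with
$$u(\Phi_t)\ge-(p-1)\operatorname{vol}\delta_t .\tag{10}$$

For $0<t<1$, lift an adapted basis of $I_t/I_t^2$ to elements $Y_i\in I_t$ of the same weights, and put $\Phi_t=\prod Y_i^{p-1}$. Then (10) holds. The substitution $X_i\mapsto Y_i$ is an automorphism of $U_t$, so it preserves the socle. Hence $\Phi_t$ is a nonzero scalar multiple of $\prod_{w_i=t}X_i^{p-1}$.

For $t=1$, refine the $\theta$-filtration of the group $\Gamma=\{\chi:\theta(\chi)>0\}$ to a composition series, and let the $\chi_i$ generate its successive factors. Put
$$\Phi_1=\prod_i(\chi_i-1)^{p-1}=\prod_i(1+\chi_i+\dots+\chi_i^{p-1})=\sum_{\chi\in\Gamma}\chi .$$
Again (10) holds.

For $t=0$, let $\Phi_0$ be the indicator function of $0\in E$. To prove (10), fix a finite value $s$ of $\delta_0$, and let $D=E_{\ge s}/E_{>s}$ for the $\delta_0$-filtration. By translation invariance, the functions $h\in U_0$ with $u(h)\ge-s$ are $E_{>s}$-invariant and separate the points of $D$.

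Starting with the set $D$, repeat the following until one point remains. Choose such an $h$ that takes $j\ge2$ values on the current set. Pass to a smallest fibre, and record the $j-1$ factors $h-c$ for the other values $c$.

Each step divides the size of the set by at least $j$, and $j-1\le(p-1)\log_pj$ for $j\le p$. So at most $(p-1)\lg D$ factors are recorded. After a translation, their product is nonzero on $E_{>s}$, vanishes on $E_{\ge s}\setminus E_{>s}$, and has weight at least $-(p-1)s\lg D$. The product of these functions over all $s$ is a nonzero multiple of $\Phi_0$. This proves (10).

*Step 4: the contradiction.* Lift each $\Phi_t$ to an element of $U$ of the same weight, and let $\Phi$ be the product of the lifts. By (10) and (6), $u(\Phi)\ge0$.

The factor $\Phi_0$ is the indicator function of $P$. On $P$, the lift of $\Phi_t$ differs from $\Phi_t$ by an element of the ideal $(X_i:w_i<t)$. That ideal kills $\prod_{0<t'<t}\Phi_{t'}$. Multiplying in order of increasing $t$, we find that $\Phi$ is a nonzero multiple of
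$$\prod_{i=1}^mX_i^{p-1}\cdot\sum_{\chi\in\Gamma}\chi,$$
extended by zero outside $P$. By Lemma 3(ii), $\sigma(\Phi)\ne0$. This contradicts (9). ∎

*End of the proof of Theorem D.* By Lemma 5, alternative (ii) of Lemma 4 holds. Lift its coefficients to $\overline{\mathbb Z}_p$, and form the same combination of networks over $H$. We obtain an endomorphism $\Theta$ of $H^{\otimes j}\otimes\overline{\mathbb Z}_p$ whose reduction is a nonzero idempotent.

Some number $\rho\ge1$ of the eigenvalues of $\Theta$ reduce to $1$, and the others reduce to $0$. So for a sufficiently large fixed $i$,
$$\operatorname{ord}_p\operatorname{tr}\Theta^{lp^i}=\operatorname{ord}_p\rho\qquad\text{for all }l\ge1 .$$
This trace is a $\overline{\mathbb Z}_p$-combination of closed networks, each with $n=lp^in_0$ copies of $\sigma$. One of these networks must have order at most $\operatorname{ord}_p\rho$.

Evaluate that network in the basis of point indicators of $K^A$. Its value is a sum over labellings of its wires (the contracted pairs) by elements of $A$. Each wire enters a multiplication, a translation or a copy of $\sigma$. In the first two cases, its label must equal that of the unique outgoing wire plus a constant.

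Following a wire forward, we reach either a copy of $\sigma$ or a directed cycle. So a contributing labelling is determined by one label on each cycle and by the labels $x_1,\dots,x_n$ entering the copies of $\sigma$. The $x_i$ are unconstrained.

Each copy of $\sigma$ contributes the factor $\gamma^{-1}$. Once the cycle labels are fixed, the copies of $e(T)$ together contribute $e(F(x_1,\dots,x_n))$ for some phase $F$. Hence the value of the network is $\gamma^{-n}$ times a finite sum of sums $S(F)$. One of these satisfies
$$\operatorname{ord}_pS(F)\le\tau n+\operatorname{ord}_p\rho .$$

This proves the upper bound when $p^in_0$ divides $n$. For other $n$, add fewer than $p^in_0$ unused variables, each of which raises the order by $\lg A$. Theorem D follows, with $C=\operatorname{ord}_p\rho+p^in_0\lg A$. ∎
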